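\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mas}{\operatorname{Mas}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\lR}{\ell^+_{\mathbf{R}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Maslov and Morse indices for nonlocal operators]
{The Maslov and Morse indices for nonlocal Schr\"odinger operators on $\mathbb{R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be the sum of a Fourier multiplier of any positive order and a
symmetric $n\times n$ potential that has limits at $\pm\infty$, with no rate
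assumed. We construct a path of Lagrangian subspaces of $\mathbb{R}^{2n}$
whose Maslov index counts the eigenvalues of $H$ below almost every level
under the essential spectrum, and so determines the Morse index. This extends
the theorem of Howard, Latushkin and Sukhtayev from $-d^2/dx^2$ to nonlocal
operators. For $(-d^2/dx^2)^s$, $s>0$, we obtain the count at every such level
by indenting the contour at finitely many points. The indentations can be
omitted for all potentials if and only if $s=1$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns the eigenvalue problem
\begin{equation}\label{main}
Hy:=m(D)y+V(x)y=\lambda y,\qquad x\in\R,\quad y(x)\in\R^n .
\end{equation}
Here $V$ is a bounded measurable function with values in the real symmetric
matrices, $m(D)$ is the Fourier multiplier with symbol $m(\xi)$, and $H$ is
the self-adjoint operator in $L^2(\R;\R^n)$ associated with the form
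$Q(y)=\frac1{2\pi}\int m|\hat y|^2d\xi+\int (Vy,y)\,dx$. We always assume the
first of the following conditions. The other two are assumed only where stated.

\medskip\noindent
{\bf (M)} The symbol $m\ge0$ is even and locally absolutely continuous, with
$m'\in L^{q}_{\rm loc}$ for some $q>1$. There are $\alpha,C>0$ such that
$m(\xi)\ge|\xi|^\alpha$ and $|\xi m'(\xi)|\le Cm(\xi)$ for large $|\xi|$.

\medskip\noindent
{\bf (A1)} $V(x)$ converges to matrices $V_\pm$ as $x\to\pm\infty$. We write
$\nu_{\min}$ for the least of their eigenvalues.

\medskip\noindent
{\bf (A2)} $\nu_{\min}\ge0$.

\medskip
Condition (M) admits $|\xi|^{2s}$ for every $s>0$, as well as
$\sqrt{1+\xi^2}-1$, $\xi\coth\xi-1$ and $(|\xi|-1)^2$. It thus covers the
operators that arise on linearizing fractional Allen--Cahn systems, or the
Benjamin--Ono, intermediate long wave and Benjamin equations, about a wave. We
set $\Sigma=\inf\sigma_{\rm ess}(H)$, and for $\lambda<\Sigma$ we let
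$N(\lambda)$ be the number of eigenvalues of $H$ strictly below $\lambda$, with
multiplicity. Under (A1) we have $\Sigma\ge\nu_{\min}$, because bounded
potentials of compact support are relatively compact. The Morse index
$\Mor(H)$ is the dimension, possibly infinite, of the negative spectral
subspace.

For $m(\xi)=\xi^2$, Howard, Latushkin and Sukhtayev \cite[Theorem 1.2]{HLS}
proved that
\begin{equation}\label{HLSformula}
\Mor(H)=-\Mas(\ell^-,\lR;\bar\Gamma_0),
\end{equation}
provided that (A1) and (A2) hold, $V$ is continuous, and $(1+|x|)|V-V_\pm|$ is
integrable near $\pm\infty$. In this formula $\ell^-(x;\lambda)\subset\R^{2n}$
consists of the Cauchy data at $x$ of the solutions that decay at $-\infty$,
the target $\lR(\lambda)$ is the stable subspace of the limiting equation at
$+\infty$, and $\bar\Gamma_\lambda$ is the line $[-\infty,\infty]\times\{\lambda\}$,
oriented by increasing $x$. Formulas of this kind have since been obtained
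with the Dirichlet subspace as target \cite{BCJLMS}, for Sturm--Liouville and
Hamiltonian systems on the line \cite{Howard,HPWX,OZ,YX}, for singular
endpoints and without Fredholm assumptions \cite{HPW}, and in spectral gaps
\cite{GZ,HS}. All of these results concern differential equations, whose flow
supplies the Lagrangian path. For nonlocal equations there are spectral flow
formulas for the Fredholm index \cite{FS} and a Hamiltonian formalism
\cite{BS}, but we know of no counterpart of \eqref{HLSformula}. The obstacle is
that \eqref{main} does not, in general, define a flow on any
finite-dimensional phase space. We will show that the Morse index is
nevertheless a Maslov index in the same space $\R^{2n}$.

An $n$-dimensional subspace of $\R^{2n}=\R^n\times\R^n$ is \emph{Lagrangian} if
$(a,b')=(b,a')$ for any two of its elements $\binom ab$, $\binom{a'}{b'}$.
Examples are the Dirichlet subspace $\ell_D=\{0\}\times\R^n$ and the graph
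$\gr M=\{\binom a{Ma}:a\in\R^n\}$ of a symmetric matrix $M$.

Our substitute for Cauchy data comes from the Wiener--Hopf factorization
$1+m(\xi)=|F(i\xi)|^{-2}$, where
\begin{equation}\label{F}
F(p)=\exp\Big(-\frac1{2\pi}\int_\R\frac{p\log(1+m(\xi))}{p^2+\xi^2}\,d\xi\Big)
=\int_0^\infty e^{-pt}\varphi(t)\,dt,\qquad \operatorname{Re}p>0 .
\end{equation}
The integrable kernel $\varphi$ is constructed in Section \ref{prelim}; for
$m=\xi^2$ it is $e^{-t}$. Let $T$ be convolution with $\varphi$, let $P_h$ be
multiplication by $1_{(h,\infty)}$, and put $G=TP_0T^*$. Given $x$, we pose
\eqref{main} on $(-\infty,x)$ for functions that vanish to the right of $x$,
and we write
\[
u(t)=y(x-t),\qquad U(t)=V(x-t)-(\lambda+1)I .
\]
On $\R_+=(0,\infty)$, the operator $G$ inverts the Dirichlet realization of
$1+m(D)$, and $\varphi$ plays the part of the Poisson kernel. The problem with
Dirichlet datum $a\in\R^n$ therefore reads
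\begin{equation}\label{inteq}
u+GUu=\varphi a .
\end{equation}
Its Neumann datum involves the function
\[
\mu(\nu)=\frac1{2\pi}\int_\R\log\Big(1+\frac{\nu}{m(\xi)}\Big)d\xi,\qquad\nu>0,
\]
which equals $\sqrt\nu$ when $m=\xi^2$. There are two cases.

\smallskip
\emph{Case I: $\mu(1)<\infty$} (for $|\xi|^{2s}$, this means $s>\frac12$). Then
$\varphi\in L^2$, and the Neumann datum is $b=\mu(1)a+\int_0^\infty\varphi Uu\,dt$.
We set $k=0$, $\kappa=\mu(1)$ and $\lR(\lambda)=\gr(-\mu(V_+-\lambda I))$.

\smallskip
\emph{Case II: $\mu(1)=\infty$.} Now $\int\varphi Uu\,dt$ may diverge, and we
remove the first terms of the Born series of \eqref{inteq}. We fix an integer
$k$, depending only on $m$, so large that $(GU)^k$ maps $L^1$ into $L^2$ (see
Section \ref{prelim}). We set $\kappa=0$ and $\lR(\lambda)=\ell_D$, which is
the limit of $\gr(-\mu I)$ as $\mu\to\infty$.

\begin{definition}\label{defell}
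Let $\Omega=\R\times(-\infty,\Sigma)$. For $(x,\lambda)\in\Omega$, put
$\psi=(-GU)^k(\varphi I)$, regarded as a map $\R^n\to L^2(\R_+;\R^n)$. We let
$\ell^-(x;\lambda)$ be the set of $\binom ab\in\R^{2n}$ for which there is
$w\in L^2(\R_+;\R^n)$ with
\begin{equation}\label{data}
w+GUw=\psi a,\qquad b=\kappa a+\psi^*Uw .
\end{equation}
We call $(x,\lambda)$ \emph{singular} if \eqref{data} has a solution $w\ne0$
with $a=b=0$, and we denote the set of singular points by $Z$.
\end{definition}

When $m=\xi^2$ we have $a=y(x)$ and $b=y'(x)$, the subspaces $\ell^-$ and $\lR$
are those of \cite{HLS}, and $Z$ is empty. Our main result is the following.

\begin{theorem}\label{main_theorem}
Assume \textup{(M)} and \textup{(A1)}. Each $\ell^-(x;\lambda)$ is Lagrangian,
and the set
\[
E=\{\lambda<\nu_{\min}:\ \lambda\in\sigma(H),\text{ or }(x,\lambda)\in Z
\text{ for some }x\}
\]
is closed in $(-\infty,\nu_{\min})$ and has Lebesgue measure zero. For every
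$\lambda<\nu_{\min}$ outside $E$, the path $\ell^-(\cdot;\lambda)$ extends
continuously to $[-\infty,\infty]$, and
\begin{equation}\label{count}
N(\lambda)=-\Mas(\ell^-,\lR;\bar\Gamma_\lambda).
\end{equation}
If \textup{(A2)} also holds then, whether or not the Morse index is finite,
\begin{equation}\label{limit}
\Mor(H)=-\lim_{\lambda\uparrow0,\ \lambda\notin E}\Mas(\ell^-,\lR;\bar\Gamma_\lambda).
\end{equation}
\end{theorem}

\begin{remark}
If $\nu_{\min}>0$ and $0\notin E$, then \eqref{count} gives \eqref{HLSformula}
as it stands. If $\Mor(H)<\infty$, the index in \eqref{limit} is constant for
$\lambda$ near $0$. At the threshold $\nu_{\min}=0$ we prove only the limit
formula for nonlocal $m$, and we do not construct a path at $\lambda=0$. In the
setting of \cite{HLS} such a path is available, and Section \ref{ex1} recovers
\eqref{HLSformula}, threshold included. Finally, with target $\ell_D$ the count
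holds for almost every $\lambda<\Sigma$ even if $V$ has no limits (Remark
\ref{nolimits}).
\end{remark}

For powers of the Laplacian we can count at every level. Let $H_x$ be the
operator in $L^2((-\infty,x);\R^n)$ obtained by restricting $Q$ to functions
that vanish on $(x,\infty)$. We call $(x,\lambda)\in\Omega$ a \emph{conjugate
point} if $\ker(H_x-\lambda)\neq\{0\}$.

\begin{theorem}\label{fractional_theorem}
Let $m(\xi)=|\xi|^{2s}$ with $s>0$. Then $Z$ has no accumulation point in
$\Omega$. For every $\lambda<\Sigma$, the line $\bar\Gamma_\lambda$ contains at
most $N(\lambda)$ singular points. If $\hat\Gamma_\lambda$ is obtained from it
by passing around each of them on a small semicircle, on either side, then
\begin{equation}\label{fraccount}
N(\lambda)=\sum_{x\in\R}\dim\ker(H_x-\lambda)
=-\Mas(\ell^-,\ell_D;\hat\Gamma_\lambda).
\end{equation}
If \textup{(A1)} holds and $\lambda<\nu_{\min}$ is not an eigenvalue of $H$,
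then $\ell_D$ may be replaced by $\lR(\lambda)$.
\end{theorem}

The index in \eqref{fraccount} is the common value of the indices over all
sufficiently long compact pieces of the contour. Note that $\lambda$ may be an
eigenvalue there, as $\lambda=0$ is for the linearization about a wave.

One would like to dispense with both the exceptional levels and the
indentations. This is impossible, and the possibility of doing so singles out
the classical operator.

\begin{theorem}\label{sharp_theorem}
Let $n=1$.
\begin{enumerate}
\item[(i)] Suppose that \textup{(M)} holds and $(1+m)^{-1}\in L^1$. Then $Z$ is
empty for every $V$ if and only if $m(\xi)=c_0+c_1\xi^2$ for some constants
$c_0,c_1$.
\item[(ii)] Let $m(\xi)=|\xi|^{2s}$ with $s>0$, $s\ne1$. There is a potential
with $V-1\in C_c^\infty(\R)$ and $0\notin\sigma(H)$ such that
$\ell^-(\cdot;0)$, redefined at finitely many points if necessary, is
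continuous on $[-\infty,\infty]$, and yet
$\Mor(H)>-\Mas(\ell^-,\lR;\bar\Gamma_0)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Several ingredients have precedents. Local Dirichlet and Neumann traces for
operators of fractional order, and their relation to factorization, are due to
Grubb \cite{Grubb}. See also \cite{Abatangelo} for solutions with nonzero
Dirichlet trace and \cite{Kwasnicki} for the Wiener--Hopf method on the
half-line. For $\frac12<s<1$, these traces are used in \cite{BHM} to build a
boundary triplet on a fixed interval. Counting eigenvalues by shrinking the
domain is the method of Morse and Smale \cite{Smale}, and Lemma \ref{sard}
rests on a weak form of Hadamard's formula, whose fractional version is in
\cite{DFW}. For $0<s<1$, boundary asymptotics of the type in Lemma
\ref{leading} were obtained in \cite{DFV} by a frequency function method. We
give a direct one-dimensional proof for all $s>0$.
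\end{remark}

{\it Plan of the paper.} Section \ref{prelim} contains the half-line theory
that replaces ODE asymptotics, and Section \ref{maslov} fixes our conventions
for the Maslov index. Theorem \ref{main_theorem} is proved in Section
\ref{schrodinger} and Theorem \ref{fractional_theorem} in Section
\ref{fractional}. Section \ref{applications} treats the local case and the
examples that prove Theorem \ref{sharp_theorem}.

\section{Wiener--Hopf Preliminaries}\label{prelim}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and
norm of $L^2$, $\tilde u$ for the Laplace transform, and $n_-$ for the number
of negative eigenvalues. Functions on $\R_+$ are extended by zero. The facts
we use about the Hardy spaces $\mathcal H^q$ of the right half-plane can be
found in \cite{Duren}. The first expression in \eqref{F} is the outer function
with boundary modulus $(1+m)^{-1/2}$. It is well defined because (M) makes $m$
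polynomially bounded, and $|F|\le1$.

\begin{lemma}\label{kernel}
$F$ is the Laplace transform of a real function $\varphi\in L^1\cap L^r(\R_+)$,
for some $r>1$. The operator $T$ maps $L^2(\R_+)$ isometrically onto the space
of functions $u$ supported in $[0,\infty)$ for which the norm
$\big(\frac1{2\pi}\int(1+m)|\hat u|^2d\xi\big)^{1/2}$ is finite.
\end{lemma}

\begin{proof}
By (M), $m'/(1+m)\in L^q$ for all $q>1$ close to $1$. Choose such a $q\le2$
whose conjugate exponent satisfies $\alpha q'>4$. Integration by parts gives
\[
\frac{F'(p)}{F(p)}=\frac{i}{2\pi}\int_\R\frac{m'(\xi)}{1+m(\xi)}\,\frac{d\xi}{p-i\xi},
\]
which lies in $\mathcal H^q$ by the theorem of M.~Riesz. Hence
$F'\in\mathcal H^q$, and by the Hausdorff--Young inequality $-F'=\tilde\theta$
for some $\theta\in L^{q'}(\R)$ vanishing on $t<0$. Let
$\epsilon=\min(\alpha/4,1/2)$. Since $|F(i\xi)|\le C(1+|\xi|)^{-\alpha/2}$,
H\"older's inequality shows that $(1+|\xi|)^\epsilon F'(i\xi)$ is integrable.
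So $\theta$ is bounded and H\"older continuous on $\R$, and
$|\theta(t)|\le Ct^\epsilon$. It follows that $\varphi=\theta/t$ belongs to
$L^1\cap L^r$ for $r>1$ close to $1$. The functions $F$ and $\tilde\varphi$
have the same derivative and tend to $0$ as $p\to+\infty$, so they agree. As
$F$ is real for $p>0$, $\varphi$ is real.

The map $T$ is isometric because $(1+m)|F(i\xi)|^2=1$. If $u$ belongs to the
target space, then $\tilde u/F$ is the quotient of an $\mathcal H^2$ function
by an outer function and has boundary values in $L^2$. By Smirnov's theorem it
lies in $\mathcal H^2$, so $u\in TL^2(\R_+)$.
\end{proof}

The lemma shows that $G$ inverts the Dirichlet realization of $1+m(D)$ on
$\R_+$, and that $0\le G\le I$. By Young's inequality, $T$ and $T^*$ map
$L^{q_1}$ into $L^{q_2}$ whenever $0\le 1/q_1-1/q_2\le1-1/r$. Consequently a
product of sufficiently many factors $T$ or $T^*$, with bounded multiplication
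operators between them, maps $L^1$ into $L^2$ and $L^2$ into $L^\infty$. We
refer to this as \emph{smoothing}. It justifies the choice of $k$ in Case II.
In Case I, $\varphi\in L^2$ because $(1+m)^{-1}\le\log(1+1/m)$.

\begin{remark}
Let $m=|\xi|^{2s}$ with $s>\frac12$, and let $u\in L^2$ solve \eqref{inteq}.
Then $\tilde u=F\cdot(a+\tilde f)$, where $f=-P_0T^*Uu$ is bounded and
continuous on $[0,\infty)$, and $p^sF(p)=1-\mu(1)/p+o(1/p)$. Hence
$\tilde u(p)=ap^{-s}-bp^{-s-1}+o(p^{-s-1})$ as $p\to+\infty$. In this sense
$a$ and $-b$ are the coefficients of $t^{s-1}/\Gamma(s)$ and $t^s/\Gamma(s+1)$
in $u$, which are the traces of \cite{Grubb}.
\end{remark}

For $(x,\lambda)\in\Omega$ we define an operator $A$ on $L^2(\R_+;\R^n)$, a map
$\beta$ from that space to $\R^n$, and a symmetric matrix $M_0$ by
\[
A=I+P_0T^*UT,\qquad \beta=\psi^*UT,\qquad M_0=\kappa I+\psi^*U\psi .
\]
Every solution of \eqref{data} has the form $w=\psi a+Tf$ with
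$f\in L^2(\R_+;\R^n)$. Since $T$ is injective, substitution gives
\begin{equation}\label{ellA}
\ell^-(x;\lambda)=\Big\{\binom{a}{M_0a+\beta f}:\ Af+\beta^*a=0\Big\},
\end{equation}
and $(x,\lambda)\in Z$ if and only if $\ker A\cap\ker\beta\ne\{0\}$. Let
$N(x,\lambda)$ be the number of eigenvalues of $H_x$ strictly below $\lambda$.

\begin{lemma}\label{basic}
The following hold on $\Omega$.
\begin{enumerate}
\item[(i)] $A$, $\beta$ and $M_0$ are norm continuous in $(x,\lambda)$.
\item[(ii)] The essential spectrum of $A$ lies in $(0,\infty)$,
$n_-(A)=N(x,\lambda)$, and $T$ maps $\ker A$ onto $\ker(H_x-\lambda)$, written
in the variable $t$.
\item[(iii)] If $f\in\ker A$, then $u=Tf$ is bounded, $g=-T^*Uu$ is bounded and
continuous on $\R$, $f=P_0g$, and $\beta f=-g(0)$.
\item[(iv)] $\ell^-(x;\lambda)$ is Lagrangian.
\item[(v)] $N(x,\lambda)$ is nondecreasing in $x$. It equals $0$ for large
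negative $x$ and $N(\lambda)$ for large positive $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A change of $x$ translates $U$. In $\langle UTf_1,Tf_2\rangle$ the
translation can be moved onto $\varphi$, and translation is continuous in
$L^1$. This gives the claim for $A$. Multiplication by $U$ is strongly
continuous in $(x,\lambda)$ on each $L^q$ with $q<\infty$. So $\psi$ and $U\psi$
are continuous in $L^2$, which gives the rest.

(ii) By Lemma \ref{kernel}, $y(x-t)=(Tf)(t)$ identifies $L^2(\R_+;\R^n)$ with
the form domain of $H_x$, and $\langle Af,f\rangle=Q(y)-\lambda\|y\|^2$. This
identifies the negative indices and the kernels. As $\lambda<\Sigma$, we have
$\langle Af,f\rangle\ge\eta\|y\|^2$ with $\eta>0$ on a closed subspace of finite
codimension. Also $\langle Af,f\rangle\ge\|f\|^2-\|U\|_\infty\|y\|^2$. A convex
combination of these bounds gives $\langle Af,f\rangle\ge\eta'\|f\|^2$, with
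$\eta'>0$, on that subspace.

(iii) The equation $Af=0$ says that $f=P_0g$, so $u=-GUu$. By smoothing $u$ is
bounded, and then $g$ is bounded and continuous because $\varphi\in L^1$. The
symmetry of $G$ and $U$ in the pairing of $L^1$ with $L^\infty$ yields
\[
-g(0)=\int\varphi Uu\,dt=\int\varphi U(-GU)^ku\,dt=\psi^*Uu=\beta f .
\]

(iv) By the Fredholm alternative, $a$ in \eqref{ellA} ranges over
$(\beta\ker A)^\perp$, while the elements with $a=0$ form
$\{0\}\times\beta\ker A$. So the dimension is $n$. For two solutions $(a,f)$
and $(a',f')$, the expression $(a',M_0a+\beta f)=(a',M_0a)-\langle Af',f\rangle$
is symmetric.

(v) The form domains increase with $x$, and $C_c^\infty$ is dense in the form
domain of $H$. This gives monotonicity and the value for large $x$. Unit
vectors $y_j$ supported in $(-\infty,-j)$ tend weakly to $0$. The spectral
projection of $H$ for $(-\infty,\lambda']$ has finite rank if
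$\lambda'<\Sigma$, so $\liminf Q(y_j)\ge\Sigma$. This gives the value for large
negative $x$.
\end{proof}

\section{The Maslov Index}\label{maslov}

We use the convention of \cite{HLS,HLSpairs}. A \emph{frame} for a Lagrangian
subspace is a $2n\times n$ matrix $\binom XY$ whose columns span it. For
Lagrangian subspaces $\ell_1,\ell_2$ with frames $\binom{X_1}{Y_1}$,
$\binom{X_2}{Y_2}$, the matrix
\[
\tilde W=-(X_1+iY_1)(X_1-iY_1)^{-1}(X_2-iY_2)(X_2+iY_2)^{-1}
\]
is unitary, and $\dim\ker(\tilde W+I)=\dim(\ell_1\cap\ell_2)$. If the subspaces
depend continuously on $\tau\in[0,1]$, write the eigenvalues of $\tilde W$ as
$-e^{2\pi i\theta_j(\tau)}$ with $\theta_j$ continuous. Then
\[
\Mas(\ell_1,\ell_2)=\sum_{j=1}^n
\big(\lfloor\theta_j(1)\rfloor-\lfloor\theta_j(0)\rfloor\big).
\]
Thus a counterclockwise arrival at $-1$ contributes $+1$, and a clockwise
departure contributes $-1$. We need three standard properties
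\cite{Furutani,HLSpairs}.

\smallskip\noindent
{\bf (P1)} The index is additive under catenation of paths.

\noindent
{\bf (P2)} It is invariant under homotopies with fixed endpoints.

\noindent
{\bf (P3)} It vanishes if $\dim(\ell_1\cap\ell_2)$ is constant.

\smallskip
These imply that the index is unchanged if one applies to both subspaces a
shear $\binom ab\mapsto\binom a{b+B(\tau)a}$, with $B$ symmetric and
continuous. Indeed, contracting $B$ to $0$ preserves the dimensions of the
intersections.

\begin{lemma}\label{maslovlemma}
\textup{(i)} If $\ell(\tau)$ has a frame $\binom{X(\tau)}{-I}$ with $X$
continuous, then $\Mas(\ell,\ell_D)=n_-(X(0))-n_-(X(1))$.

\textup{(ii)} If $\ell$ is a continuous path from $\gr M_-$ to $\gr M_+$, and $B$ is
a symmetric matrix with $M_\pm\ge B$, then $\Mas(\ell,\gr B)=\Mas(\ell,\ell_D)$.
\end{lemma}

\begin{proof}
In (i), $X$ is symmetric and $\tilde W=-(I+iX)(I-iX)^{-1}$. We may take
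$\theta_j=\pi^{-1}\arctan\sigma_j$, where the $\sigma_j$ are the eigenvalues of
$X$, and the formula follows.

For a loop $\ell$ and a fixed target, the index is the winding number of
$\det\tilde W$, which does not depend on the target. So the difference of the
two indices in (ii) depends only on the endpoints of $\ell$, and we may take
$\ell=\gr M(\tau)$ with $M$ affine. Then $\Mas(\ell,\ell_D)=0$ by (P3). After a
shear, the other index is $\Mas(\gr X,\gr0)$ with $X=M-B\ge0$. Here $\tilde W$
is the same as in (i), so this index is $0$ too.
\end{proof}

\section{Application to Nonlocal Schr\"odinger Operators}\label{schrodinger}

A Maslov box in $\Omega$ may contain singular points, so we cannot argue by
contracting its boundary. We compute the index along an arbitrary contour
instead.

\subsection{Contours that Avoid the Singular Set}

\begin{lemma}\label{contour}
The set $Z$ is closed in $\Omega$, and $\ell^-$ is continuous on
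$\Omega\setminus Z$. For any path $\Gamma$ in $\Omega\setminus Z$ from
$(x_0,\lambda_0)$ to $(x_1,\lambda_1)$,
\[
\Mas(\ell^-,\ell_D;\Gamma)=N(x_0,\lambda_0)-N(x_1,\lambda_1).
\]
\end{lemma}

\begin{proof}
Fix a point of $\Omega\setminus Z$, and let $\Pi$ be the orthogonal projection
onto $\ker A$ at that point. The Schur complement of
$A_\epsilon=A+\epsilon\beta^*\beta$ on $\ker A$ is
$\epsilon\Pi\beta^*\beta\Pi+O(\epsilon^2)$, and $\beta$ is injective on
$\ker A$. So we can fix $\epsilon>0$ for which $A_\epsilon$ is invertible. On a
neighborhood of the point, $A_\epsilon$ remains invertible and
$n_-(A_\epsilon)$ is finite and constant. In particular this neighborhood does
not meet $Z$. By (P1) it suffices to treat paths inside it.

Put $S=\beta A_\epsilon^{-1}\beta^*$ and $X=I-\epsilon S$. For $c\in\R^n$, the
pair $f=-A_\epsilon^{-1}\beta^*c$, $a=Xc$ satisfies $Af+\beta^*a=0$. The matrix
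$\binom{X}{M_0X-S}$ has rank $n$, so by \eqref{ellA} it is a continuous frame
for $\ell^-$. The shear with $B=-M_0-\epsilon^{-1}I$ fixes $\ell_D$ and turns
this frame into $\epsilon^{-1}\binom{\epsilon X}{-I}$. By Lemma
\ref{maslovlemma}(i), the index is the initial value of $n_-(X)$ minus its
final value.

Now compute the negative index of the form
\[
(f,c)\mapsto\langle A_\epsilon f,f\rangle+2(\beta f,c)+\epsilon^{-1}|c|^2
\]
in two ways. Completing the square in $c$ gives $n_-(A)$, and completing it in
$f$ gives $n_-(A_\epsilon)+n_-(X)$. Hence $N(x,\lambda)-n_-(X)$ is constant on
the neighborhood.
\end{proof}

\subsection{The Exceptional Levels}

The next lemma shows that almost every line avoids $Z$. The reason is that an
eigenvalue of $H_x$ is stationary in $x$ when it passes through a singular
point.

\begin{lemma}\label{sard}
The projection of $Z$ onto the $\lambda$-axis has measure zero.
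\end{lemma}

\begin{proof}
Let $\lambda_j(x)$ be the $j$th min--max value of $H_x$, a nonincreasing
function of $x$. Take $(x_0,\lambda_0)\in Z$ and $j=N(x_0,\lambda_0)+1$, so that
$\lambda_j(x_0)=\lambda_0$. We claim that
\begin{equation}\label{flat}
0\le\lambda_j(x_0-h)-\lambda_j(x_0)=o(h)\qquad\text{as }h\downarrow0 .
\end{equation}
Evaluate $A$ and $\beta$ at $(x_0,\lambda_0)$, choose a unit vector
$f_0\in\ker A\cap\ker\beta$, and set $e_h=f_0-P_hf_0$. By Lemma
\ref{basic}(iii), $f_0(t)\to0$ as $t\downarrow0$, so $\|e_h\|^2=o(h)$. Consider
the $j$-dimensional space of functions $f=v+cf_0$, where $c\in\R$ and $v$ lies
in the negative spectral subspace of $A$. Since $Af_0=0$, there is $\eta>0$
such that for small $h$
\begin{align*}
\langle AP_hf,P_hf\rangle&=\langle A(P_hv-ce_h),P_hv-ce_h\rangle\\
&\le-\eta\|v\|^2+C|c|\,\|e_h\|\,\|v\|+Cc^2\|e_h\|^2\le C'c^2\|e_h\|^2 .
\end{align*}
On this finite-dimensional space we also have $\|TP_hf\|\ge\eta'\|f\|$ with
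$\eta'>0$. The functions $TP_hf$ vanish for $t<h$, so they are admissible for
$H_{x_0-h}$. The min--max principle gives \eqref{flat}.

Fix $j$. It remains to show that the values $\lambda_0=\lambda_j(x_0)$ at points
where \eqref{flat} holds form a null set. We may discard the countably many
values that $\lambda_j$ takes more than once. The others lie in the interval
$(\inf\lambda_j,\sup\lambda_j)$, on which
$\zeta(\lambda)=\inf\{x:\lambda_j(x)\le\lambda\}$ is finite and monotone. For
such a value, $\zeta(\lambda_0)=x_0$, $\lambda_j(x_0-h)>\lambda_0$, and
$\zeta(\lambda_j(x_0-h))\le x_0-h$. By \eqref{flat}, $\zeta$ has no finite
derivative at $\lambda_0$. Lebesgue's differentiation theorem for monotone
functions completes the proof.
\end{proof}

\begin{remark}\label{nolimits}
We have not yet used (A1). Lemmas \ref{basic}(v), \ref{contour} and \ref{sard}
give $N(\lambda)=-\Mas(\ell^-,\ell_D;\bar\Gamma_\lambda)$ for every bounded $V$
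and every $\lambda<\Sigma$ whose line avoids $Z$, hence for almost every
$\lambda<\Sigma$.
\end{remark}

\subsection{The Top and Bottom Shelves}

\begin{lemma}\label{shelves}
Assume \textup{(A1)}, and let $\lambda<\nu_{\min}$, $\lambda\notin\sigma(H)$.
There is $\eta>0$ such that $\operatorname{dist}(\lambda,\sigma(H_x))\ge\eta$
for all large $|x|$. As $x\to\pm\infty$, $\ell^-(x;\lambda)$ converges to a
graph $\gr M_\pm$. In Case I, $M_\pm=\mu(V_\pm-\lambda I)$.
\end{lemma}

\begin{proof}
Choose $\eta$ with $\lambda+\eta<\nu_{\min}$ and $N(\lambda-\eta)=N(\lambda+\eta)$.
By Lemma \ref{basic}(v), $N(x,\lambda-\eta)=N(x,\lambda+\eta)$ for large $|x|$,
which is the first claim.

Whenever $R=(H_x-\lambda)^{-1}=(G^{-1}+U)^{-1}$ exists, $I+GU$ has the inverse
$I-RU$, and $\ell^-(x;\lambda)=\gr M$ with
\begin{equation}\label{M}
M=\kappa I+\psi^*U(I+GU)^{-1}\psi=M_0-\psi^*URU\psi .
\end{equation}
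As $x\to\pm\infty$, $U$ tends boundedly and pointwise to the constant matrix
$U_\pm=V_\pm-(\lambda+1)I>-I$. Thus $\psi$ converges in $L^2$, and $I+GU$
converges strongly to the invertible operator $I+GU_\pm$. The inverses are
uniformly bounded, so they converge strongly as well. Hence $M$ tends to the
matrix $M_\pm$ given by \eqref{M} for the constant potential $V_\pm$.

In Case I we diagonalize $V_\pm$. We must then show, for $n=1$ and $\nu>0$, that
\[
\mu(1)+(\nu-1)\langle\varphi,u\rangle=\mu(\nu),\qquad
u=(I+(\nu-1)G)^{-1}\varphi .
\]
This holds at $\nu=1$. The $\nu$-derivatives of the two sides are $\|u\|^2$ and
$\frac1{2\pi}\int(m+\nu)^{-1}d\xi$, so it is enough to prove that
$|\hat u|^2=(m+\nu)^{-1}$. Put $g=-(\nu-1)T^*u$, $f=P_0g$ and $g_-=g-f$. Then
$\hat u=F\cdot(1+\hat f)$ and $\hat g=-(\nu-1)|F|^2(1+\hat f)$, where
$F=F(i\xi)$. Therefore
\[
\big(1+(\nu-1)|F|^2\big)\,|1+\hat f|^2-1=(1-\hat g_-)\big(1+\overline{\hat f}\,\big)-1 .
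\]
The right side is the Fourier transform of a function in $L^2+L^\infty$ that
vanishes for $t>0$. The left side is even, so that function is zero. Hence
$|\hat u|^2=|F|^2/(1+(\nu-1)|F|^2)=(m+\nu)^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main_theorem}}

The Lagrangian property is Lemma \ref{basic}(iv). The set $E$ is null by Lemma
\ref{sard}, since $\sigma(H)$ is discrete below $\Sigma$. Suppose that
$(x_j,\lambda_j)\in Z$ and $\lambda_j\to\lambda<\nu_{\min}$, with
$\lambda\notin\sigma(H)$. The $x_j$ are bounded by Lemma \ref{shelves}, and $Z$
is closed, so $\lambda\in E$. Thus $E$ is relatively closed.

Let $\lambda<\nu_{\min}$ lie outside $E$. By Lemmas \ref{contour} and
\ref{shelves}, $\ell^-(\cdot;\lambda)$ is continuous on $[-\infty,\infty]$ and
transversal to $\ell_D$ near both ends. By Remark \ref{nolimits}, its index
with target $\ell_D$ is $-N(\lambda)$. In Case II this is \eqref{count}. In
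Case I we have $M_\pm>0>-\mu(V_+-\lambda I)$, and \eqref{count} follows from
Lemma \ref{maslovlemma}(ii). Under (A2), $N(\lambda)$ increases to $\Mor(H)$ as
$\lambda\uparrow0$, which gives \eqref{limit}. \qed

\section{Equations with a Fractional Laplacian}\label{fractional}

In this section $m(\xi)=|\xi|^{2s}$. We fix a conjugate point $(x_0,\lambda_0)$
and use the corresponding variable $t$ and function $U$ on the whole line. Set
\[
K=T^*UT,\qquad \mathcal N=\ker(I+KP_0)\subset L^2(\R;\R^n),\qquad u_v=TP_0v .
\]
The operator $I+KP_0$ is block triangular with diagonal blocks $A$ and $I$, so
it is Fredholm. By Lemma \ref{basic}, $v\mapsto u_v$ is a bijection of
$\mathcal N$ onto $\ker(H_{x_0}-\lambda_0)$, and the elements $v=-T^*Uu_v$ of
$\mathcal N$ are bounded and continuous.

\subsection{Vanishing Order at the Boundary}

\begin{lemma}\label{leading}
For each nonzero $v\in\mathcal N$ there are an integer $j\ge0$ and a vector
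$e\ne0$ such that $v(t)=t^je+o(|t|^j)$ as $t\to0$ from both sides.
\end{lemma}

\begin{proof}
Let $u=u_v$ and $z=(U+I)u$. Both belong to $L^2\cap L^\infty$, and
$\rho=m(D)u+z\in H^{-s}(\R)$ is supported in $(-\infty,0]$. For $\gamma>0$ we
write $(\pm\partial)^\gamma$ for the multiplier $(\pm i\xi)^\gamma$. By the
Paley--Wiener theorem it preserves the property of being supported in
$\{\pm t\ge0\}$. So $f^0=\partial^su$ lies in $L^2(\R_+)$, and
\begin{equation}\label{RL}
u(t)=\frac1{\Gamma(s)}\int_0^t(t-r)^{s-1}f^0(r)\,dr,\qquad
(-\partial)^sf^0=\rho-z .
\end{equation}
We first prove the assertion for a suitable continuation $v^0$ of
$f^0|_{\R_+}$ to $\R$.

\emph{Step 1: a representation.} Write $(1-\tau)^{s-1}=\sum_{i\ge0}c_i\tau^i$.
Then $|c_i|\le C(1+i)^{-s}$, and $c_i=0$ for $i\ge s$ if $s$ is an integer.
Define
\[
e_d(\tau)=(1-\tau)_+^{s-1}-\sum_{i<d}c_i\tau^i,\qquad
\mathcal I_dz(t)=\frac1{\Gamma(s)}\int_0^\infty r^{s-1}e_d(t/r)z(r)\,dr .
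\]
For $d_0=\lfloor s\rfloor+1$, the substitution $\tau=t/r$ gives
$|\mathcal I_{d_0}z(t)|\le C\|z\|_\infty|t|^s$ for all $t\in\R$. If $z$ had
compact support, $\mathcal I_{d_0}z$ would differ from the fractional integral
$\Gamma(s)^{-1}\int_t^\infty(r-t)^{s-1}z(r)\,dr$ by a polynomial of degree less
than $d_0$. By truncation and passage to the limit, we get
$(-\partial)^{d_0}\mathcal I_{d_0}z=(-\partial)^{d_0-s}z$. With \eqref{RL} this
yields
\begin{equation}\label{rho}
(-\partial)^{d_0}(f^0+\mathcal I_{d_0}z)=(-\partial)^{d_0-s}\rho .
\end{equation}
The right side vanishes for $t>0$. Hence there is a polynomial $\pi_0$ of degree
less than $d_0$ such that $v^0:=\pi_0-\mathcal I_{d_0}z$ equals $f^0$ on $\R_+$.

Call a noninteger $\gamma>s$ \emph{admissible} if
$\sup_{r>0}r^{s-\gamma}|u(r)|<\infty$. For such $\gamma$ and
$d=\lceil\gamma\rceil$, the integrals $\int r^{s-1-i}z\,dr$ with $d_0\le i<d$
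converge. So $v^0=\pi_\gamma-\mathcal I_dz$ for a polynomial $\pi_\gamma$ of
degree less than $\gamma$, and the same substitution gives
\begin{equation}\label{taylor}
|v^0(t)-\pi_\gamma(t)|\le C_\gamma|t|^\gamma\sup_{r>0}r^{s-\gamma}|u(r)|,
\qquad t\in\R .
\end{equation}
For $t>0$ the constant can be taken to be a fixed multiple of
\[
\int_0^\infty|e_d(\tau)|\tau^{-\gamma-1}d\tau\le\sum_{i\ge0}\frac{|c_i|}{|i-\gamma|} .
\]
(Use $e_d=\sum_{i\ge d}c_i\tau^i$ for $\tau<1$ and $e_d=-\sum_{i<d}c_i\tau^i$
for $\tau>1$.) Since $(c_i)\in\ell^q$ for some $q\in(1,\infty)$, this sum is
bounded uniformly in $\gamma\in\frac12+\mathbb Z$.

\emph{Step 2: some $\pi_\gamma$ is nonzero.} Suppose not. Since $v^0$ is locally
bounded, \eqref{RL} gives $u=O(t^s)$, so every noninteger in $(s,2s)$ is
admissible. If $\gamma$ is admissible, then \eqref{taylor} and \eqref{RL} give
$u=O(t^{\gamma+s})$, so every noninteger in $(s,\gamma+2s)$ is admissible. Thus
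all nonintegers $\gamma>s$ are admissible, and
$S_\gamma=\sup_{t>0}t^{-\gamma-s}|u(t)|$ is finite. For $\gamma\in\frac12+\mathbb Z$,
$\gamma>s$, and any $L>0$, the same two formulas give
\[
S_\gamma\le \epsilon_\gamma\sup_{r>0}r^{s-\gamma}|u(r)|
\le\epsilon_\gamma\big(L^{2s}S_\gamma+L^{s-\gamma}\|u\|_\infty\big),
\qquad\epsilon_\gamma=\frac{C\,\Gamma(\gamma+1)}{\Gamma(\gamma+s+1)} .
\]
As $\epsilon_\gamma\to0$, we obtain $S_\gamma\le L^{s-\gamma}\|u\|_\infty$ for
large $\gamma$. Letting $\gamma\to\infty$ shows that $u=0$ on $(0,L)$. Since $L$
is arbitrary, this contradicts $v\ne0$. By \eqref{taylor}, the lowest-order term
$t^je$ of a nonzero $\pi_\gamma$ satisfies $v^0(t)=t^je+o(|t|^j)$.

\emph{Step 3: passage from $v^0$ to $v$.} Put $J(p)=p^sF(p)$ and
$\omega(\xi)=\log(1+\xi^{-2s})$. Then
\[
-\log J(p)=\frac1\pi\int_0^\infty\frac{p\,\omega(\xi)}{p^2+\xi^2}\,d\xi=\tilde l(p),
\qquad l(t)=\frac1\pi\int_0^\infty\omega(\xi)\cos(\xi t)\,d\xi .
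\]
Indeed, $\omega$ decreases to $0$, so the last integral converges, and its
partial integrals are bounded by
$3\int_0^{1/t}\omega\,d\xi\le C(1+t^{\epsilon-1})$ for some $\epsilon>0$.
Exponentiating in the convolution algebra $L^1(\R_+,e^{-t}dt)$, we find that
$J^{\pm1}=1+\tilde l_\pm$ with $l_\pm$ in that algebra.

Since $u=TP_0v$, the Laplace transform of $v|_{\R_+}$ is $J^{-1}$ times that of
$v^0|_{\R_+}$. For the other half-line, let $\check\rho$ be the Laplace transform
of $\rho(-\,\cdot)$. We have $P_0v-v=T^*\rho$, because $T^*(1+m(D))T=I$. So the
transform of $v(-\,\cdot)|_{\R_+}$ is $-F\check\rho$. By \eqref{rho}, the
transform of $v^0(-\,\cdot)|_{\R_+}$ is $-p^{-s}\check\rho$. Hence, for $t>0$,
\[
v(\pm t)=v^0(\pm t)+\int_0^tl_\mp(t-r)\,v^0(\pm r)\,dr .
\]
The integral is $o(t^j)$, which proves the lemma.
\end{proof}

\subsection{Singular Points are Isolated}

\begin{lemma}\label{isolated}
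There are $c,\epsilon>0$ with the following property. If $0<|h|<\epsilon$,
$|\delta|<\epsilon$, and $u$ is a normalized eigenfunction of $H_{x_0-h}$ with
eigenvalue $\lambda_0+\delta$, then its Neumann datum $b$, given by \eqref{data}
at $(x_0-h,\lambda_0+\delta)$ with $a=0$, satisfies $b\ne0$ and
$|b|^2\ge c|\delta|/|h|$.
\end{lemma}

\begin{proof}
We keep the variable $t$ attached to $x_0$. By Lemma \ref{basic}(iii) and a
translation, $g=-T^*(U-\delta I)u$ is continuous, $u=TP_hg$, and $b=-g(h)$. By
smoothing, $u$ and $g$ are bounded uniformly for small $h$ and $\delta$. Let
$I_h$ be the interval between $0$ and $h$, and let $\sigma=\sup_{I_h}|g|$.
Consider any sequence of such data with $h,\delta\to0$. It suffices to show that
eventually $\sigma>0$ and $|\delta|\le C|h|\sigma^2$, and that $g(h)/\sigma$ has
a nonzero limit along a subsequence.

\emph{Step 1: comparison with $\mathcal N$.} We have
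\begin{equation}\label{perturbed}
(I+KP_0)g=K(P_0-P_h)g+\delta T^*u .
\end{equation}
For $v\in\mathcal N$, the function $P_0v$ is orthogonal to the range of
$I+KP_0$, and $KP_0v=-v$. Pairing \eqref{perturbed} with $P_0v$ therefore gives
\begin{equation}\label{orth}
\int_0^h(g,v)\,dt=\delta\langle u,u_v\rangle,\qquad v\in\mathcal N .
\end{equation}
Write $g=g_0+g_1$ with $g_0\in\mathcal N$ and $g_1\perp\mathcal N$. Since
$\varphi\in L^1$, the right side of \eqref{perturbed} has norm at most
$o(1)\sigma+C|\delta|$ in both $L^2$ and $L^\infty$. The Fredholm property gives
a bound of the same form for $\|g_1\|$. Iterating \eqref{perturbed} for $g_1$
and using smoothing gives it for $\|g_1\|_\infty$. As
$u-u_{g_0}=TP_0g_1-T(P_0-P_h)g$, we conclude that
\begin{equation}\label{error}
\|g_1\|_\infty+\|u-u_{g_0}\|\le o(1)\sigma+C|\delta| .
\end{equation}
In particular $\langle u,u_{g_0}\rangle\to1$, and \eqref{orth} with $v=g_0$ gives
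$|\delta|\le C|h|\sigma\sup_{I_h}|g_0|\le C'|h|\sigma$. If $\sigma=0$, then
$\delta=0$ and $g_1=0$, so $g\in\mathcal N\setminus\{0\}$ vanishes on $I_h$,
contrary to Lemma \ref{leading}. So $\sigma>0$, the right side of \eqref{error}
is $o(\sigma)$, $\sup_{I_h}|g_0|/\sigma\to1$, and $|\delta|\le C|h|\sigma^2$.

\emph{Step 2: rescaling.} Give $\mathcal N$ the inner product
$\langle u_v,u_{v'}\rangle$, and let $\mathcal N_j$ consist of the elements that
are $O(|t|^j)$ at $0$. By Lemma \ref{leading}, $\mathcal N_j=\{0\}$ for large
$j$. Collect orthonormal bases of the spaces $\mathcal N_j\ominus\mathcal N_{j+1}$.
This yields an orthonormal basis $\{v_i\}$ of $\mathcal N$ whose leading terms
$\pi_i(t)=t^{j_i}e_i$ are linearly independent.

Write $g_0=\sum\alpha_iv_i$. By the linear independence,
$\sum|\alpha_ih^{j_i}|$ is comparable to $\sigma$. Along a subsequence, then,
$\alpha_ih^{j_i}/\sigma\to d_i$, and
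\[
g(h\tau)/\sigma\to\pi(\tau):=\sum_id_i\pi_i(\tau)\not\equiv0
\quad\text{uniformly for }\tau\in[0,1].
\]
By \eqref{error}, $\langle u,u_{v_i}\rangle=\alpha_i+o(\sigma)$. So \eqref{orth}
with $v=v_i$ becomes
\[
\int_0^1(\pi,\pi_i)\,d\tau+o(1)=\delta h^{-2j_i-1}\big(d_i+o(1)\big).
\]
Let $j=\max\{j_i:d_i\ne0\}$. An index $i$ attaining this maximum shows that
$\delta h^{-2j-1}$ is bounded. It follows that $\int_0^1(\pi,\pi_i)\,d\tau=0$
whenever $j_i<j$. Since $\tau\pi'-j\pi$ is a combination of these $\pi_i$,
\[
|\pi(1)|^2=\int_0^1\big(\tau|\pi|^2\big)'d\tau=(2j+1)\int_0^1|\pi|^2d\tau>0 .
\]
Thus $g(h)/\sigma\to\pi(1)\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{fractional_theorem}}

An accumulation point $(x_0,\lambda_0)\in\Omega$ of $Z$ would belong to $Z$, and
so would be a conjugate point. Lemma \ref{isolated} excludes nearby singular
points with $x\ne x_0$. Those with $x=x_0$ are excluded because $\lambda_0$ is
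isolated in $\sigma(H_{x_0})$. So there is no accumulation point.

Fix $\lambda<\Sigma$ and let $d(x)=\dim\ker(H_x-\lambda)$. Take $x_0<x$. The
eigenfunctions of $H_{x_0}$ with eigenvalues at most $\lambda$ span a space on
which $Q-\lambda\|\cdot\|^2\le0$. This space meets $\ker(H_x-\lambda)$ trivially.
Indeed, if $u_v$ vanishes near $t=0$, then so does $P_0v$, by Lemma \ref{kernel}
and a translation, and Lemma \ref{leading} gives $v=0$. The space therefore
projects injectively into the negative spectral subspace of $H_x-\lambda$, and
\[
N(x,\lambda)\ge N(x_0,\lambda)+d(x_0).
\]
On the other hand, the norm continuity of $A$ gives
$N(x_0,\lambda)\le N(x,\lambda)\le N(x_0,\lambda)+d(x_0)$ for all $x$ near $x_0$.
So the nondecreasing function $N(\cdot,\lambda)$ jumps by exactly $d(x_0)$ at
each $x_0$. With Lemma \ref{basic}(v), this proves the first equality in
\eqref{fraccount} and the bound on the number of singular points.

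Since $Z$ is discrete, $\hat\Gamma_\lambda$ avoids $Z$ when the semicircles are
small. Lemma \ref{contour} then gives the second equality. The change of target
follows from Lemmas \ref{shelves} and \ref{maslovlemma}(ii), as before. \qed

\subsection{The Line without Indentations}

In the scalar case, the unindented line detects every conjugate point but
loses its multiplicity.

\begin{lemma}\label{scalar}
Let $n=1$ and $\lambda_0<\Sigma$. Redefine $\ell^-(x;\lambda_0)$ to be $\ell_D$
at the conjugate points. The resulting path is continuous on $\R$, and
$-\Mas(\ell^-,\ell_D;\bar\Gamma_{\lambda_0})$ is the number of conjugate points
on $\bar\Gamma_{\lambda_0}$, counted without multiplicity.
\end{lemma}

\begin{proof}
Away from the finitely many conjugate points, $\ell^-=\gr M$ with $M$
continuous. Let $(x_0,\lambda_0)$ be a conjugate point of multiplicity $d$, and
let $x=x_0-h$ with $h\ne0$ small. By Lemma \ref{basic}(i) and (ii), exactly $d$
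eigenvalues $\lambda_0+\delta_i$ of $H_x$ tend to $\lambda_0$ as $h\to0$, while
the rest of the spectrum stays away from $\lambda_0$. The $\delta_i$ are nonzero
and, by monotonicity, have the sign of $h$. Let $b_i$ be the Neumann data of
corresponding orthonormal eigenfunctions. Since $U\psi$ is a polynomial in
$\lambda$, \eqref{M} gives
\[
M(x;\lambda_0)=O(1)-\sum_{i=1}^d\frac{(b_i+O(\delta_i))^2}{\delta_i}.
\]
By Lemma \ref{isolated}, $M\to-\infty$ as $x\uparrow x_0$ and $M\to+\infty$ as
$x\downarrow x_0$. So the frame $\binom{-1/M}{-1}$ extends continuously through
$x_0$, and by Lemma \ref{maslovlemma}(i) the crossing contributes $-1$.
\end{proof}

\section{Applications}\label{applications}

\subsection{Example 1: the local operator}\label{ex1}

Let $m(\xi)=\xi^2$, so that $\varphi=e^{-t}$ and $\mu(\nu)=\sqrt\nu$. For
$u\in L^2$, equation \eqref{inteq} says that $-u''+u+Uu=0$ and $u(0)=a$, and it
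gives $b=-u'(0)=y'(x)$. By uniqueness for the Cauchy problem, $Z$ is empty. The
same holds for $m=c_0+c_1\xi^2$, where $T^{-1}=\sqrt{c_1}\,\partial+\sqrt{1+c_0}$
and Lemma \ref{basic}(iii) gives $b=-\sqrt{c_1}\,u'(0)$ for a Dirichlet
eigenfunction.

We now derive \eqref{HLSformula} under the hypotheses of \cite{HLS}. From
\cite[Lemma 2.2 and Appendix]{HLS} we take only the two facts that give its right
side a meaning: $\ell^-$ extends continuously to
$[-\infty,\infty)\times(-\infty,0]$, with
$\ell^-(-\infty;\lambda)=\gr\sqrt{V_--\lambda I}$, and $\ell^-(x;0)$ has a limit
as $x\to+\infty$.

This limit is invariant under the limiting coefficient matrix
$\left(\begin{smallmatrix}0&I\\V_+&0\end{smallmatrix}\right)$. If it contains
$\binom0b$, it contains $\binom b0$, and then $b=0$ because it is Lagrangian.
So it is a graph $\gr M_+$. Invariance gives $M_+^2=V_+$, whence
$M_+\ge-\sqrt{V_+}$. By Lemma \ref{maslovlemma}(ii), we may replace the target
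$\lR(0)$ by $\ell_D$. For fixed large $x$, the ends of the segment
$[-\infty,x]\times\{\lambda\}$ are transversal to $\ell_D$ for all $\lambda\le0$
near $0$, so the index along this segment is constant in such $\lambda$. By
Lemma \ref{contour} it equals $-\lim_{\lambda\uparrow0}N(x,\lambda)=-\Mor(H_x)$.
Letting $x\to\infty$ gives \eqref{HLSformula}.

\subsection{Example 2: three wells}

We prove Theorem \ref{sharp_theorem} by constructing a double conjugate point
for a scalar equation.

\begin{lemma}\label{wells}
Let $n=1$. Suppose either that $(1+m)^{-1}\in L^1$ and $m$ is not of the form
$c_0+c_1\xi^2$, or that $m=|\xi|^{2s}$ with $0<s\le\frac12$. Then there are $V$
with $V-1\in C_c^\infty(\R)$ and $x\in\R$ such that $\dim\ker H_x=2$.
\end{lemma}

\begin{proof}
We take $V=1-\sum_{i=1}^3\chi_i^2/\alpha_i$, where $\alpha_i\ne0$ and the
$\chi_i\in C_c^\infty$ are supported in disjoint intervals $I_i\subset(-\infty,x)$.
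Let $\chi=\sum\chi_i$. Let $G_x=T^*1_{(-\infty,x)}T$ be the inverse of the
Dirichlet realization of $1+m(D)$ on $(-\infty,x)$, and let $\mathcal G$ be the
convolution kernel of $G_\infty=(1+m(D))^{-1}$. On $\bigoplus L^2(I_i)$ put
$B_x=\chi G_x\chi$, and let $\alpha$ act as $\alpha_i$ on the $i$th summand. The
map $y\mapsto\alpha^{-1}\chi y$ identifies $\ker H_x$ with $\ker(\alpha-B_x)$.
Since $\chi T^*$ is compact, $B_x\to B_\infty$ in norm as $x\to\infty$.

Choose unit vectors $e_i\in L^2(I_i)$, let $\Pi$ project orthogonally onto their
span, and put $\Pi'=I-\Pi$. If $\Pi'(\alpha-B_x)\Pi'$ is invertible on the range
of $\Pi'$, then $\ker(\alpha-B_x)$ is isomorphic to the kernel of the symmetric
$3\times3$ matrix $\alpha-S(\alpha)$, where
\[
S(\alpha)=\Pi B_x\Pi+\Pi B_x\Pi'\big(\Pi'(\alpha-B_x)\Pi'\big)^{-1}\Pi'B_x\Pi .
\]
If the off-diagonal entries of $S$ are nonzero, then $\alpha-S$ has rank one
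when
\[
\alpha_i=\Theta_i(S):=S_{ii}-S_{ij}S_{il}/S_{jl},\qquad\{i,j,l\}=\{1,2,3\}.
\]
By Brouwer's theorem, it is enough to find a closed cube, disjoint from the
coordinate planes, on which $\alpha\mapsto\Theta(S(\alpha))$ is defined and which
it maps into itself. Fix $\chi_0\in C_c^\infty$ with $\|\chi_0\|=1$, positive on
$(-1,1)$ and zero elsewhere.

\emph{Narrow wells.} Under the first hypothesis $\mathcal G$ is continuous, and
$r=\mathcal G/\mathcal G(0)$ satisfies $|r(t)|<1$ for $t\ne0$. Let $(0,t_*)$ be
the maximal interval on which $r>0$. For $t_1,t_2>0$ with $t_1+t_2<t_*$, put
$(p_1,p_2,p_3)=(0,t_1,t_1+t_2)$ and $S^0_{ij}=\mathcal G(p_i-p_j)$. We claim that
for some choice of $t_1,t_2$ all three numbers $\Theta_i(S^0)$ are nonzero. (The
argument follows Doob's characterization of the Ornstein--Uhlenbeck process
\cite{Doob}.)

The equation $\Theta_i(S^0)=0$ reads $r(p_j-p_l)=r(p_i-p_j)r(p_i-p_l)$. No two of
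these equations can hold together, since all the factors lie in $(0,1)$. If one
of them holds at every point of the connected triangle of pairs $(t_1,t_2)$, it
is therefore always the same one. Taking $t_1=t_2$ shows that it is
$r(t_1+t_2)=r(t_1)r(t_2)$. Then $r(t)=e^{-ct}$ on $(0,t_*)$, so $t_*=\infty$, and
$1+m$ is proportional to $c^2+\xi^2$. This was excluded, and the claim follows.

Now let $\chi_i=e_i=\epsilon^{-1/2}\chi_0((\cdot-p_i)/\epsilon)$. By the continuity
of $\mathcal G$, the operator $B_\infty-\sum S^0_{ij}e_i\otimes e_j$ tends to $0$
in Hilbert--Schmidt norm as $\epsilon\to0$. So $S(\alpha)\to S^0$ uniformly on a
small cube centered at $\Theta(S^0)$, if we let $x\to\infty$ and then
$\epsilon\to0$. This cube has the required property.

\emph{Distant wells.} Under the second hypothesis $\mathcal G$ is positive, and it
is comparable to $|t|^{-1-2s}$ for $|t|\ge1$ \cite[Lemma C.1]{FLS}. The compact
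operator $\chi_0G_\infty\chi_0$ on $L^2(-1,1)$ has a positive kernel. Its largest
eigenvalue $\alpha_0$ is therefore simple, with a positive normalized
eigenfunction $e_0$. Let $\eta\in(0,\alpha_0]$ be the distance from $\alpha_0$ to
the rest of the spectrum. Let $\chi_i$ and $e_i$ be the translates of $\chi_0$ and
$e_0$ by $iL$, and set $\delta=L^{-1-2s}$. The off-diagonal blocks of $B_\infty$
have norm $O(\delta)$, and $\langle e_i,B_\infty e_j\rangle$ is comparable to
$\delta$ for $i\ne j$. Choose $x$ with $\|B_x-B_\infty\|\le\delta^2$. On the cube
$|\alpha_i-\alpha_0|\le\eta/2$ we then have $S(\alpha)=\Pi B_\infty\Pi+O(\delta^2)$,
and so $\Theta_i(S(\alpha))=\alpha_0+O(\delta)$. For large $L$ this cube has the
required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp_theorem}]
When $n=1$, the map $\beta$ cannot be injective on a two-dimensional kernel. So
Lemma \ref{wells} provides a singular point, and together with Section \ref{ex1}
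this proves (i).

For (ii), take $V$ and $x$ from Lemma \ref{wells}, which covers every $s\ne1$. An
element of $\ker H$ that vanishes on $(x,\infty)$ belongs to $\ker H_{x+1}$ and
vanishes near the boundary, so it is zero by Lemma \ref{leading}. Since $\ker H$
has finite dimension, there is $\chi_4\in C_c^\infty(x,\infty)$ with $\chi_4y\ne0$
for all nonzero $y\in\ker H$. Add $\epsilon\chi_4^2$ to $V$, with $\epsilon>0$
small. This does not change $H_x$, and it makes $H$ invertible, by the Schur
complement argument in the proof of Lemma \ref{contour}. By Lemmas \ref{scalar},
\ref{shelves} and \ref{maslovlemma}(ii), the redefined path is continuous on
$[-\infty,\infty]$, and $-\Mas(\ell^-,\lR;\bar\Gamma_0)$ counts the conjugate
points without multiplicity. By \eqref{fraccount}, $\Mor(H)$ counts them with
multiplicity. One of them is double, so the inequality is strict.
\end{proof}

\begin{thebibliography}{99}

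\bibitem{Abatangelo} N. Abatangelo, \emph{Large $s$-harmonic functions and boundary
blow-up solutions for the fractional Laplacian}, Discrete Contin. Dyn. Syst.
{\bf 35} (2015) 5555--5607.

\bibitem{BS} B. Bakker and A. Scheel, \emph{Spatial Hamiltonian identities for
nonlocally coupled systems}, Forum Math. Sigma {\bf 6} (2018) e22.

\bibitem{BCJLMS} M. Beck, G. Cox, C. Jones, Y. Latushkin, K. McQuighan, and
A. Sukhtayev, \emph{Instability of pulses in gradient reaction--diffusion systems:
a symplectic approach}, Philos. Trans. Roy. Soc. A {\bf 376} (2018) 20170187.

\bibitem{BHM} J. Behrndt, M. Holzmann, and D. Mugnolo, \emph{On spectral properties
of restricted fractional Laplacians with self-adjoint boundary conditions on a
finite interval}, arXiv:2505.00094.

\bibitem{DFV} A. De Luca, V. Felli, and S. Vita, \emph{Strong unique continuation and
local asymptotics at the boundary for fractional elliptic equations},
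arXiv:2103.04665.

\bibitem{DFW} S. M. Djitte, M. M. Fall, and T. Weth, \emph{A fractional Hadamard
formula and applications}, Calc. Var. Partial Differential Equations {\bf 60}
(2021), Paper No. 231.

\bibitem{Doob} J. L. Doob, \emph{The Brownian movement and stochastic equations},
Ann. of Math. {\bf 43} (1942) 351--369.

\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{FS} G. Faye and A. Scheel, \emph{Fredholm properties of nonlocal
differential operators via spectral flow}, Indiana Univ. Math. J. {\bf 63} (2014)
1311--1348.

\bibitem{FLS} R. L. Frank, E. Lenzmann, and L. Silvestre, \emph{Uniqueness of radial
solutions for the fractional Laplacian}, Comm. Pure Appl. Math. {\bf 69} (2016)
1671--1726.

\bibitem{Furutani} K. Furutani, \emph{Fredholm--Lagrangian--Grassmannian and the
Maslov index}, J. Geom. Phys. {\bf 51} (2004) 269--331.

\bibitem{GZ} F. Gesztesy and M. Zinchenko, \emph{Renormalized oscillation theory for
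Hamiltonian systems}, Adv. Math. {\bf 311} (2017) 569--597.

\bibitem{Grubb} G. Grubb, \emph{Green's formula and a Dirichlet-to-Neumann operator
for fractional-order pseudodifferential operators}, arXiv:1611.03024.

\bibitem{Howard} P. Howard, \emph{The Maslov index and spectral counts for linear
Hamiltonian systems on $\mathbb{R}$}, arXiv:2011.01121.

\bibitem{HLS} P. Howard, Y. Latushkin, and A. Sukhtayev, \emph{The Maslov and Morse
indices for Schr\"odinger operators on $\mathbb{R}$}, arXiv:1608.05692.

\bibitem{HLSpairs} P. Howard, Y. Latushkin, and A. Sukhtayev, \emph{The Maslov index
for Lagrangian pairs on $\mathbb{R}^{2n}$}, J. Math. Anal. Appl. {\bf 451} (2017)
794--821.

\bibitem{HS} P. Howard and A. Sukhtayev, \emph{Renormalized oscillation theory for
singular linear Hamiltonian systems}, arXiv:2009.10681.

\bibitem{HPW} X. Hu, A. Portaluri, and L. Wu, \emph{Index theory for singular
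Lagrangian systems and Bessel-type differential operators}, arXiv:2511.00948.

\bibitem{HPWX} X. Hu, A. Portaluri, L. Wu, and Q. Xing, \emph{Morse index theorem for
heteroclinic, homoclinic and halfclinic orbits of Lagrangian systems},
arXiv:2004.08643.

\bibitem{Kwasnicki} M. Kwa\'snicki, \emph{Spectral analysis of subordinate Brownian
motions on the half-line}, Studia Math. {\bf 206} (2011) 211--271.

\bibitem{OZ} Y. Ou and C. Zhang, \emph{Morse index theorems for Sturm--Liouville
operators on the real line and half-lines}, arXiv:2612.04892.

\bibitem{Smale} S. Smale, \emph{On the Morse index theorem}, J. Math. Mech. {\bf 14}
(1965) 1049--1055.

\bibitem{YX} R. Yang and Q. Xing, \emph{Morse index theorem for Sturm--Liouville
operators on the real line}, arXiv:2504.05091.

\end{thebibliography}
\end{document}
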